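\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Non-uniqueness in the Calder\'on problem in non-divergence form]
{Non-uniqueness in the Calder\'on problem for elliptic equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every dimension $d\ge3$ the Dirichlet-to-Neumann map of the equation
$a^{ij}\partial_{x_i}\partial_{x_j}u=0$ does not determine the matrix $(a^{ij})$ up to a scalar factor.
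We construct a continuum of pairwise non-proportional uniformly elliptic matrices with the same full boundary data.
They equal the identity outside a ball and are H\"older continuous of every order less than one outside finite sets,
and their Dirichlet problems have unique strong solutions.
Outside the ball these matrices cannot be distinguished by exit distributions, by mean exit times,
or by probability solutions to Kolmogorov equations.
\end{abstract}

\maketitle

\section{Introduction}

In the paper \cite{LL}, an inverse boundary value problem was solved for the planar equation
\begin{equation}\label{eq}
L_Au=a^{ij}\partial_{x_i}\partial_{x_j}u=0,
\end{equation}
where $A=(a^{ij})$ is positive definite and repeated indices are summed. The data of the problem is the
Dirichlet-to-Neumann map
$$
\Lambda_A\colon g\mapsto \partial_\nu u|_{\partial\Omega},
$$
where $u$ solves \eqref{eq} in a domain $\Omega$ and equals $g$ on $\partial\Omega$.
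Multiplication of $A$ by a positive function does not change the solutions, so at best one can recover $A/\tr A$.
By \cite[Theorem 1.4]{LL}, this is indeed possible for smooth matrices with known first order boundary jets
in a smooth simply connected planar domain. No change of variables appears in this assertion,
because the coordinate functions solve every equation \eqref{eq}.
In probabilistic terms, the question is whether a diffusion without drift is determined, up to a time change,
by the laws of its exit position for starting points near the boundary.

This question is the non-divergence counterpart of Calder\'on's problem \cite{Cal} for the equation $\dv(\gamma\nabla u)=0$.
A scalar conductivity $\gamma$ is determined by the boundary data if $d=2$ and $\gamma$ is bounded and
separated from zero \cite{AP}, or if $d\ge3$ and $\gamma$ is smooth \cite{SU}. Smooth anisotropic problems are treated in the recent
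preprints \cite{OA2} and \cite{P3}. On the other hand, two different bounded uniformly positive scalar conductivities in a
three-dimensional ball with the same data are constructed in \cite{OA1}, and in \cite{P1} this is done in $W^{1,p}$, $p<2$, for all $d\ge 3$.
These two results are the closest to ours.
There are also counterexamples with degenerate conductivities \cite{GLU}, \cite{P2}, and with H\"older metrics and partial data \cite{DKN}.

Let now $d\ge3$ and let the matrix $A$ in \eqref{eq} be uniformly elliptic but not smooth.
To our knowledge, it has been an open question whether $\Lambda_A$ determines $A/\tr A$.
The counterexamples for conductivities do not answer it. To bring an equation to the form \eqref{eq} with a uniformly elliptic matrix,
one needs solutions that form a change of variables of bounded distortion, and a measurable conductivity need not have them.
Moreover, a counterexample should be sought among matrices for which the direct problem is well posed,
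which is not the case for all measurable $A$ (see \cite{Nad}).
In this paper we answer the question in the negative. For every $d\ge3$ we construct uniformly elliptic matrices $A_s$, $s\in[0,1]$,
equal to the identity outside the unit ball, such that
$$
\Lambda_{A_s}=\Lambda_{A_t},\qquad \frac{A_s}{\tr A_s}\not\equiv\frac{A_t}{\tr A_t}\qquad (s\ne t)
$$
in every smooth bounded domain containing the closed unit ball. By translation and dilation, such families exist in all smooth bounded domains.
Outside a finite set, each $A_s$ is locally H\"older continuous of every order less than one, and the Dirichlet problem
has a unique strong solution. We do not know whether the points of discontinuity can be removed altogether.

The proof uses a feature of \eqref{eq} that goes back to Gilbarg and Serrin \cite{GS}:
a point of discontinuity of $A$ can be non-polar. At $n$ such points we place point potentials.
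They perturb the operator by an operator of finite rank (see \cite{AGHH} for this formalism), and
they can be absorbed into the leading coefficients by a change of the unknown function and of the variables.
We then surround the $n$ points by layers in which unique continuation fails. The layers are arranged so that the values of all solutions
at these points fill a space whose dimension is bounded independently of $n$.
For large $n$ there are more potentials than observable quantities, and non-uniqueness follows.
The model layer in Lemma~\ref{lem2} is a version of the examples of Pli\'s \cite{Pl}, Miller \cite{Mil} and Mandache \cite{Man}.
Filonov \cite{Fil} used such layers around a torus to obtain compactly supported solutions.
The idea of combining a failure of unique continuation with a division by a positive solution comes from
counterexamples for conductivities, see \cite{DKN} and cf.~\cite{OA1}.

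Our construction also covers the Poisson equation with a constant right-hand side. By duality, this gives an assertion
about stationary Kolmogorov equations, which is presented in Section~4.
The general theory of these equations can be found in \cite{BKRS}; for the recovery of one-dimensional diffusions from exit times, see \cite{BC}.

\section{Notation and terminology}

Throughout, $d\ge3$, $B(x,r)$ is an open ball in $\R^d$, $B_r=B(0,r)$, and $I$ is the identity matrix.
All coefficient matrices are real and symmetric, and $|\cdot|$ applied to a matrix is its operator norm.
A mapping is of class $\cC$ on an open set if it is locally H\"older continuous there of every order $\alpha<1$.
A matrix function $A$ on $\R^d$ satisfies Condition (A) if

$({\rm A}_1)$ $\lambda I\le A(x)\le\lambda^{-1}I$ for some $\lambda>0$ and all $x$, and $A=I$ outside $B_1$;

$({\rm A}_2)$ $A$ is of class $\cC$ outside a finite subset of $B_1$.

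We write $W^{d,2}$ for the Sobolev class of functions with two derivatives in $L^d$.
A strong solution of the Dirichlet problem for $L_A$ in a bounded domain $\Omega$ is a solution of class
$W^{d,2}_{loc}(\Omega)\cap C(\overline\Omega)$. In this class Aleksandrov's estimate
\begin{equation}\label{abp}
\sup_\Omega|u|\le\sup_{\partial\Omega}|u|+C\|L_Au\|_{L^d(\Omega)}
\end{equation}
and the comparison principle hold (see \cite[Theorem 9.1]{GT}). In particular, there is at most one strong solution.

Equations in divergence form are understood in the weak sense. If $\gamma$ is positive definite and of class $\cC$, then
solutions to $\dv(\gamma\nabla u)=f$ with locally bounded $f$ have gradients of class $\cC$, and for $f=0$ they obey the strong maximum principle
(see \cite[Chapter 8]{GT}). If $\gamma$ is smooth and $f=0$, then a solution that is constant on a nonempty open subset of a domain
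is constant in the whole domain \cite{Ar}. A $C^1$-diffeomorphism $E$ takes solutions for $\gamma$ to solutions for
$$
E_*\gamma=\bigl(|\det DE|^{-1}DE\,\gamma\,DE^T\bigr)\circ E^{-1}.
$$
For vectors $F$ and $\xi\ne0$ set
$$
S(F,\xi)=\frac{F\otimes\xi+\xi\otimes F}{|\xi|^2}-\frac{\langle F,\xi\rangle\,\xi\otimes\xi}{|\xi|^4}.
$$
This matrix is symmetric, $S(F,\xi)\xi=F$ and $|S(F,\xi)|\le3|F|/|\xi|$.

Let $\T=(\R/2\pi\mathbb Z)^{d-1}$. By the Nash--Kuiper theorem \cite{Kui}, this flat torus has an isometric
$C^1$-embedding into $\R^d$. Smoothing it, we obtain smooth embeddings $e\colon\T\to\R^d$
with arbitrarily small $\sup|De^TDe-I|$.

Let $\cP_l$ be the space of harmonic polynomials of degree at most $l$.
If $w$ is harmonic outside a ball and tends to zero at infinity, its moments are defined by
$$
M_Q(w)=\int_{\partial B_r}(w\,\partial_\nu Q-Q\,\partial_\nu w)\,dS,\quad Q\in\cP_l,
$$
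with any large $r$. By the expansion in spherical harmonics, all these moments vanish precisely when $w=O(|x|^{1-d-l})$.
For $l\ge1$ set
$$
Z_l(x)=\partial_{x_1}^l|x|^{2-d}=(-1)^l\,l!\,|x|^{2-d-l}C_l^{(d-2)/2}(x_1/|x|).
$$
This harmonic function has zero flux through spheres. The zeros of the Gegenbauer polynomial $C_l^{(d-2)/2}$ are simple and lie
in $(-1,1)$, hence $\nabla Z_l(x)\ne0$ for all $x\ne0$.

We now introduce conductivities with $n$ non-polar points. Let $K=\{p_1,\dots,p_n\}$, and let the closures of the balls $B(p_i,\rho)$ be disjoint
and lie in $B_1$. Take $\omega\in C^\infty(0,\infty)$ such that $\omega'>0$, $\omega(r)=c_0r^{1/2}$ for $r\le\rho/2$ with a small $c_0>0$,
and $\omega(r)=r^{d-1}$ for $r\ge\rho$. For $x=p_i+r\theta$, where $|\theta|=1$ and $0<r<\rho$, set
$$
\mu(x)=\frac{\omega'(r)}{(d-1)r^{d-2}},\qquad
\sigma_0(x)=\frac{\omega(r)}{r^{d-1}}\,\theta\otimes\theta+\mu(x)(I-\theta\otimes\theta).
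$$
Elsewhere set $\mu=1$ and $\sigma_0=I$. The divergence of a matrix field $a(r)\theta\otimes\theta+b(r)(I-\theta\otimes\theta)$
is $\bigl(a'+(d-1)(a-b)/r\bigr)\theta$, and $\omega(0+)=0$. Hence the columns of $\sigma_0$ are divergence-free on all of $\R^d$.
For $r\le\rho/2$ we have
\begin{equation}\label{near}
\mu={\rm const}\cdot r^{3/2-d},\quad \sigma_0=\mu\bigl(I+(2d-3)\theta\otimes\theta\bigr),\quad
\dv(\sigma_0\nabla r^2)=6(d-1)\mu .
\end{equation}
Let $\delta\in(0,1/2)$ and $R_0\ge1$. A matrix function $\sigma$ is called $(\delta,R_0)$-admissible if it is of class $\cC$ outside $K$,
$\sigma=\sigma_0$ in $B_{R_0}$, $|\sigma-I|\le\delta$ outside $B_1$, and $\sigma=I$ outside some ball.

Let $\cH\subset L^{2d/(d-2)}(\R^d)$ be the completion of $C_0^\infty(\R^d)$ in the norm $\|\nabla\varphi\|_{L^2(\mu\,dx)}$.
For $\varphi\in C_0^\infty(\R^d)$, the difference between $\varphi(p_i)$ and the average of $\varphi$ over $B(p_i,r)$ is at most
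$$
C\int_{B(p_i,r)}|\nabla\varphi(x)|\,|x-p_i|^{1-d}\,dx,
$$
and the function $\mu^{-1}|x-p_i|^{2-2d}$ is integrable over $\R^d$. Hence $\varphi\mapsto\varphi(p_i)$
extends to a continuous functional on $\cH$, which is the limit of the averages. We write $u|_K=(u(p_1),\dots,u(p_n))$.
Solutions to equations with an admissible matrix are always assumed to coincide locally with elements of $\cH$.

Suppose that $\dv(\sigma_0\nabla u)=c\,\delta_{p_i}$ in $B(p_i,\rho/2)$, where $\delta_{p_i}$ is Dirac's measure. In the punctured ball this equation reads
$$
2(d-1)u_{rr}+(d-1)r^{-1}u_r+r^{-2}\Delta_\theta u=0 .
$$
So the coefficient of a spherical harmonic of degree $k$ is a combination of the powers $r^\alpha$ with
$(d-1)\alpha(2\alpha-1)=k(k+d-2)$. The roots are $0$ and $1/2$ for $k=0$, and $1$ and $-1/2$ for $k=1$.
For $k\ge2$ one root is negative, and the other exceeds $5/4$ and grows linearly in $k$.
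The negative powers have infinite energy. Therefore, for $r\le\rho/4$ and $j=0,1,2$ we have
\begin{equation}\label{exp}
\begin{gathered}
u(x)=u(p_i)+c_1c\,r^{1/2}+\langle\xi,x-p_i\rangle+\widetilde u(x),\\
|\xi|+r^{j-5/4}|D^j\widetilde u(x)|\le C\sup_{\partial B(p_i,\rho/3)}|u|,
\end{gathered}
\end{equation}
where $1/c_1>0$ is the flux of $\sigma_0\nabla r^{1/2}$ through a small sphere.
If $c=0$, then $\nabla u$ is H\"older continuous near $p_i$, and the averages of $u$ over small spheres centered at $p_i$ equal $u(p_i)$.
Thus, for admissible $\sigma$, solutions to $\dv(\sigma\nabla u)=0$ are continuously differentiable and obey
the strong maximum principle also at the points of $K$.

Let $\sigma$ be admissible. By the Riesz theorem, for every $c\in\R^n$ there is a unique $G_c\in\cH$ with
$$
\dv(\sigma\nabla G_c)=-\sum_{i\le n}c_i\delta_{p_i}.
$$
Define a matrix $\Gamma$ by $G_c|_K=\Gamma c$. It is positive definite, since $\langle\Gamma c,c\rangle$ is the energy of $G_c$.
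In the same way, for every harmonic polynomial $Q$ there is a unique solution $u_Q$ to $\dv(\sigma\nabla u_Q)=0$ with $u_Q-Q\in\cH$.
The functions $G_c$ and $u_Q-Q$ are harmonic outside a ball and are $O(|x|^{2-d})$ at infinity.

\section{Main results}

We begin with three lemmas that allow us to cut off a solution by a small change of the coefficients.
By a collar we mean the image $U$ of $(0,1)\times\Sigma$ under a smooth embedding of $[0,1]\times\Sigma$ into $\R^d$,
where $\Sigma$ is a closed connected manifold of dimension $d-1$. The flux of a solution $v$ to $\dv(\gamma\nabla v)=0$ in $U$
is the flux of $\gamma\nabla v$ through any cross-section.

\begin{lemma}\label{lem1}
Let $U$ be a collar, let $\gamma$ be smooth and positive definite on $\overline U$, and let $v\in C^\infty(\overline U)$ be a solution to
$\dv(\gamma\nabla v)=0$ without critical points in $\overline U$. For every $\varepsilon>0$ there is $\eta>0$ with the following property.
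If $v_1\in C^\infty(\overline U)$ is a solution with the same flux and $\|v_1-v\|_{C^1(\overline U)}<\eta$, then there are smooth
$\widehat\gamma$ and $\widehat v$ such that $\dv(\widehat\gamma\nabla\widehat v)=0$, $|\widehat\gamma-\gamma|\le\varepsilon$,
$\widehat\gamma=\gamma$ near $\partial U$, $\widehat v=v$ near a prescribed component of $\partial U$, and $\widehat v=v_1$ near the other one.
\end{lemma}

\begin{proof}
Let a smooth function $\chi$ equal $0$ near the first component and $1$ near the second one. Set $w=v_1-v$ and $\widehat v=v+\chi w$. Then
$$
\dv(\gamma\nabla\widehat v)=\dv(w\gamma\nabla\chi)+\langle\gamma\nabla w,\nabla\chi\rangle .
$$
The integral of the last term is the flux of $w$, which is zero. A smooth function $f$ with zero integral and with support in a fixed compact subset
of a domain is the divergence of a smooth compactly supported field bounded by $C\sup|f|$.
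(In a cube one integrates in one variable after another, and the general case follows by a partition of unity.)
Hence $\dv(\gamma\nabla\widehat v)=\dv F$, where $F\in C_0^\infty(U,\R^d)$ and $|F|\le C\eta$.
For small $\eta$ we can take $\widehat\gamma=\gamma-S(F,\nabla\widehat v)$.
\end{proof}

\begin{lemma}\label{lem2}
For every $\varepsilon>0$ there exist $t_*\in(0,\varepsilon)$, an integer $k_0\ge1$, a matrix function $\gamma$ of class $\cC$ and a smooth
function $v$ on $\R\times\T$ such that $\dv(\gamma\nabla v)=0$, $|\gamma-I|\le\varepsilon$, $\gamma(t,\theta)=I$ for $t\notin(0,t_*)$, and
$$
v(t,\theta)=e^{-k_0t}\cos k_0\theta_1\ \hbox{ if } t\le0,\qquad v(t,\theta)=0\ \hbox{ if } t\ge t_* .
$$
\end{lemma}

\begin{proof}
For a large integer $j$ set
$$
k=j^3,\quad k'=(j+1)^3,\quad h=\frac1{j\ln^2j},\quad \eta=(k'-k)h .
$$
Then $1/h\le k$, $\eta/(kh)\le C/j$, and $e^{-\eta}$ decays faster than any power of $j$. In this proof $C$ is independent of $j$.
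Fix a smooth function $\zeta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$.
The function $\zeta_i(t)=\zeta(3t/h-i+1)$ passes from $0$ to $1$ inside the $i$th third of $[0,h]$.
Let $y,y'$ be the variables $\theta_1,\theta_2$ in some order. For $0\le t\le h$ set
$$
v_j=(1-\zeta_3)\,a\cos ky+\zeta_1\,b\cos k'y',\qquad a=e^{-kt-3\eta\zeta_2},\quad b=e^{-k't-\eta}.
$$
We define $\gamma_j$ with $\dv(\gamma_j\nabla v_j)=0$ separately on each third.

On the middle third $\zeta_1=1$ and $\zeta_3=0$. Let $\gamma_j$ be obtained from $I$ by replacing the diagonal entry corresponding to $y$ with
$$
\frac{a''}{k^2a}=\Bigl(1+\frac{3\eta\zeta_2'}{k}\Bigr)^2-\frac{3\eta\zeta_2''}{k^2}.
$$
The equation holds, and
\begin{equation}\label{slab}
|\gamma_j-I|\le C/j,\qquad |D\gamma_j|\le C\ln^2j .
\end{equation}

On the first third $a=e^{-kt}$, $b\le e^{-\eta}a$ and $\Delta v_j=\dv F$, where the field $F$ has only the $y'$-component
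$(\zeta_1''b+2\zeta_1'b')(\sin k'y')/k'$. Since $|\nabla(a\cos ky)|=ka$, for large $j$ we have
$$
|\nabla v_j|\ge ka/2,\quad |D^2v_j|\le Ck^2a,\quad k|F|+|DF|\le Ck^2e^{-\eta}a .
$$
Set $\gamma_j=I-S(F,\nabla v_j)$. Then the equation holds and $k|\gamma_j-I|+|D\gamma_j|\le Cke^{-\eta}$, which implies \eqref{slab}.
On the last third $a=e^{-kt-3\eta}\le e^{-\eta}b$, and the same argument applies with the roles of the two terms interchanged.

Near the ends of each third we have $\gamma_j=I$. In addition, $v_j=e^{-kt}\cos ky$ near $t=0$ and
$v_j=b(h)e^{-k'(t-h)}\cos k'y'$ near $t=h$, where $b(h)\le\exp(-j^2/\ln^2j)$.
Starting from $t=0$ and $y=\theta_1$, we place the layers with $j=j_0,j_0+1,\dots$ one after another. At each step we interchange $y$ and $y'$
and multiply $v_j$ by the product of the preceding numbers $b(h)$. The layers fill an interval $[0,t_*)$, and $t_*\to0$ as $j_0\to\infty$.
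The resulting function $v$ and all its derivatives decay faster than any power of $j$, so $v$ extends smoothly by zero, and the equation holds across $t=t_*$.
By \eqref{slab}, the H\"older seminorm of order $\alpha$ of $\gamma_j$ is at most $Cj^{\alpha-1}\ln^{2}j$.
Since $\gamma_j=I$ on the boundary of its layer, the resulting matrix is of class $\cC$. It remains to take $j_0$ large and $k_0=j_0^3$.
\end{proof}

\begin{lemma}\label{lem3}
For every $\delta\in(0,1/2)$ there exist $l\ge1$, a matrix function $\gamma$ of class $\cC$ on $\R^d$ and a function
$z\in C^1(\R^d\setminus\{0\})$ with bounded support such that $|\gamma-I|\le\delta$, $\gamma=I$ near the origin and outside a ball,
$z=Z_l$ near the origin, and $\dv(\gamma\nabla z)=0$ in $\R^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take an almost isometric smooth embedding $e$ of $\T$ with outer unit normal $\nu$, and set $E(t,\theta)=e(\theta)+t\nu(\theta)$.
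We can choose $e$ and then $\tau>0$ such that $E$ embeds $[-2\tau,2\tau]\times\T$, and $|E_*\gamma-I|\le\delta/2$ whenever $|\gamma-I|\le\delta/4$.
We use $(t,\theta)$ as coordinates in the image. Let $\Omega_t$ be the bounded domain with boundary $E(\{t\}\times\T)$.
We may assume that $0\in\Omega_{-2\tau}$.
Let $\gamma_1$ be a smooth matrix function such that $|\gamma_1-I|\le\delta/2$, $\gamma_1=E_*I$ for $|t|\le\tau$, and $\gamma_1=I$ outside the image of $E$.

Apply Lemma \ref{lem2} with $\varepsilon=\min(\delta/4,\tau/2)$ and transfer the resulting matrix and function by $E$.
We obtain a matrix $\gamma_2$, which differs from $\gamma_1$ only for $0<t<t_*$, and a solution $v$ to $\dv(\gamma_2\nabla v)=0$
outside $\overline\Omega_{-\tau}$, which vanishes outside $\Omega_{t_*}$. For $-\tau<t<0$ this solution has zero flux and no critical points.
We shall continue it inwards by the duality argument of Lax and Malgrange (see \cite{Lax}).

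Let $\cG(x,y)$ be the Green function of $-\dv(\gamma_1\nabla\,\cdot\,)$ in $\R^d$. It is symmetric and smooth off the diagonal,
and near $(0,0)$ it differs from the Newton kernel by a smooth function. Set $\cK=\{-3\tau/4\le t\le-\tau/4\}$.
Take $\chi\in C_0^\infty(-\tau,0)$ equal to $1$ near $[-3\tau/4,-\tau/4]$. Then
$$
-\dv\bigl(\gamma_1\nabla(\chi(t)v)\bigr)=f_-+f_+,
$$
where $f_-$ has support in $\Omega_{-3\tau/4}$ and $f_+$ has support outside $\overline\Omega_{-\tau/4}$.
We have $v=\cG f_-+\cG f_+$ on $\cK$. The integral of $f_-$ is zero, because $v$ has zero flux.

Let a finite signed measure $\pi$ on $\cK$ annihilate all functions $\partial_y^\beta\cG(\,\cdot\,,0)$ with $|\beta|\ge1$.
Its potential $\cG\pi$ is a solution in $\Omega_{-3\tau/4}$ and is harmonic near the origin, where all its derivatives vanish.
By unique continuation it is constant in $\Omega_{-3\tau/4}$. Hence
$$
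\int \cG f_-\,d\pi=\int f_-\,\cG\pi\,dx=0.
$$
By the Hahn--Banach theorem, $v$ is a uniform limit on $\cK$ of functions of the form
$$
\Psi=\cG f_++\sum_{1\le|\beta|<l}c_\beta\,\partial_y^\beta\cG(\,\cdot\,,0)+c\,\partial_{y_1}^l\cG(\,\cdot\,,0),\qquad c\ne0
$$
(the last term is added at the end with a small coefficient). Every such $\Psi$ solves the equation with the matrix $\gamma_1$
in $\Omega_{-\tau/4}\setminus\{0\}$ and has zero flux. By interior estimates, the convergence holds in $C^1$ on the closure of the collar
$\{-2\tau/3<t<-\tau/3\}$. Fix $\Psi$ so close to $v$ that Lemma~\ref{lem1} joins $\Psi$ on the inner side of this collar to $v$ on the outer side,
changing the matrix by at most $\delta/2$.

As $r\to0$, the functions $r^{d-2+l}\Psi(rx)$ converge in $C^1(\{1\le|x|\le2\})$ to $c'Z_l(x)$ with some $c'\ne0$.
So for small $r$, after a dilation, Lemma \ref{lem1} joins $c'Z_l$ on the inner side of $\{r<|x|<2r\}$ to $\Psi$ on the outer side,
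changing the identity matrix by at most $\delta$. Dividing the resulting function by $c'$, we obtain $z$.
\end{proof}

Our first main result is the following bound. It is essential that it does not involve $n$.

\begin{theorem}\label{th1}
For every $\delta\in(0,1/2)$ there is an integer $N$, depending only on $d$ and $\delta$, with the following property.
For every $n$, every matrix $\sigma_0$ with $n$ singular points described in Section {\rm 2} and every $R_0\ge1$,
there is a $(\delta,R_0)$-admissible matrix $\sigma$ for which the subspace
$$
\cW=\{c\in\R^n\colon G_c \hbox{ has bounded support}\}
$$
has codimension at most $N$.
\end{theorem}

\begin{proof}
Take $l$, $\gamma$, $z$ from Lemma \ref{lem3} and set $N=\dim\cP_l$. The matrix $\sigma_0$ is admissible.
Hence it suffices to show that if $\sigma$ is admissible and ${\rm codim}\,\cW>N$, then there is an admissible matrix
with a strictly larger subspace $\cW$.

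Choose $R\ge R_0$ such that outside $B_R$ we have $\sigma=I$ and $G_c=0$ for all $c\in\cW$.
The equalities $M_Q(G_c)=0$, $Q\in\cP_l$, define a subspace of codimension at most $N$, so they hold for some $c\notin\cW$.
The function $G_c$ is harmonic in $\{|x|>R\}$, tends to zero, and is not identically zero there.
Hence there is a ball $B$ with closure in $\{|x|>R\}$ such that $\nabla G_c\ne0$ on $\overline B$.

For $F\in C_0^\infty(B,\R^d)$ let $w_F\in\cH$ be the solution to $\dv(\sigma\nabla w_F)=\dv F$. For large $r$ Green's formula gives
$$
\int_{\partial B_r}(w_F\,\partial_\nu u_Q-u_Q\,\partial_\nu w_F)\,dS=\int_B\langle F,\nabla u_Q\rangle\,dx .
$$
The left-hand side tends to $M_Q(w_F)$ as $r\to\infty$, since $w_F$ and $u_Q-Q$ are harmonic and $O(|x|^{2-d})$ at infinity.
If $M_Q(w_F)=0$ for all $F$, then $u_Q$ is constant in $B$, hence in $\{|x|>R\}$, and so $Q$ is constant.
For constant $Q$ we also have $M_Q(Z_l)=0$. Therefore, there is $F$ such that
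$$
M_Q(w_F)=M_Q(Z_l)\quad\hbox{for all } Q\in\cP_l .
$$
Set $v=G_c+\varepsilon w_F$ and replace $\sigma$ in $B$ by $I-S(\varepsilon F,\nabla v)$.
If $\varepsilon>0$ is small, the new matrix $\sigma_1$ is well defined and admissible, and
$$
\dv(\sigma_1\nabla v)=-\sum_{i\le n}c_i\delta_{p_i},\qquad v=\varepsilon Z_l+O(|x|^{1-d-l})\ \hbox{ as } |x|\to\infty.
$$
Fix such $\varepsilon$. As $r\to\infty$, the harmonic functions $r^{d-2+l}v(rx)$ converge to $\varepsilon Z_l(x)$ in $C^1(\{1\le|x|\le2\})$,
and they have zero flux. So in a remote annulus $\{r<|x|<2r\}$ Lemma \ref{lem1} joins $v$ on the inner side to $\varepsilon Z_l$ on the outer side,
changing the identity matrix by at most $\delta$. For $|x|\ge2r$ we take the matrix $\gamma(x/t)$ and the function $\varepsilon t^{2-d-l}z(x/t)$,
where $t$ is so large that they coincide with $I$ and $\varepsilon Z_l$ for $0<|x|<3r$.

We have obtained an admissible matrix and a function in $\cH$ with bounded support, which by uniqueness is the potential of $c$ for this matrix.
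The matrix has not been changed in $B_R$, so the potentials of the elements of $\cW$ remain the same. Thus, the subspace $\cW$ has increased.
\end{proof}

Suppose that the supports of all $G_c$ with $c\in\cW$ lie in an open ball in which $\dv(\sigma\nabla u)=0$.
Then for all $c\in\cW$ we have
\begin{equation}\label{orth}
\langle c,u|_K\rangle=\int\langle\sigma\nabla G_c,\nabla u\rangle\,dx=0 .
\end{equation}
So the vector $u|_K$ lies in the space $\cW^\perp$ of dimension at most $N$.

To pass to the non-divergence form, we need solutions that can serve as coordinates.
The number of layers in Theorem \ref{th1} is large, and their H\"older norms are not controlled.
For this reason we use a doubling argument with a non-integer exponent, of the kind employed in \cite{LS}.
For a function $u$ let $V(x,r)$ be its variance with respect to the uniform distribution on $B(x,r)$. Set $q=4^{5/4}$.

\begin{lemma}\label{lem4}
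There is $\delta\in(0,1/2)$, depending only on $d$, with the following property.
Let $u$ be continuous on the closure of $B(x,2r)$, and let its maximum and minimum over each closed ball in $B(x,2r)$ be attained on the boundary of that ball.
Suppose that in $B(x,2r)$, outside some closed ball of radius $\delta r$, it solves an equation $\dv(\gamma\nabla u)=0$ with $|\gamma-I|\le\delta$. Then
$$
V(x,2r)\le qV(x,r)\quad\Longrightarrow\quad V(x,r)\le qV(x,r/2).
$$
\end{lemma}

\begin{proof}
We may assume that $x=0$ and $r=1$, and we omit $x$ in the notation. If the assertion is false, there are functions $u_k$ satisfying the hypotheses with $\delta_k\to0$
and such that
$$
V_k(2)\le q,\qquad V_k(1)=1,\qquad V_k(1/2)<1/q .
$$
We may assume that $u_k$ has zero mean over $B_2$ and that the centers of the exceptional balls converge to a point $y$, possibly infinite.
By the De Giorgi--Nash and Caccioppoli estimates, a subsequence converges locally uniformly in $B_2\setminus\{y\}$ to a harmonic function $u$.
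If $y\in B_2$, the functions $u_k$ are uniformly bounded near $y$ by the maximum principle. Hence $u$ is harmonic in $B_2$ and the convergence holds in $L^2(B_1)$.
For $u$ we obtain $V(2)\le q$, $V(1)=1$ and $V(1/2)\le1/q$. Moreover, $V(r)=\sum_{k\ge1}b_kr^{2k}$ with $b_k\ge0$.
By the Cauchy inequality
$$
1=V(1)^2\le V(2)V(1/2)\le1 .
$$
Equality means that only one $b_k$ is nonzero and $4^k=V(2)=q$, which is impossible.
\end{proof}

\begin{lemma}\label{lem5}
Let $\delta$ be the number from Lemma {\rm\ref{lem4}}. For every matrix $\sigma_0$ there is $R_0$ such that for every $(\delta,R_0)$-admissible matrix
the mapping $\Phi=(u_{x_1},\dots,u_{x_d})$ is a $C^1$-diffeomorphism of $\R^d$ with bounded $D\Phi$ and $(D\Phi)^{-1}$.
\end{lemma}

\begin{proof}
At infinity we have $\Phi(x)-x\to0$ and $D\Phi(x)\to I$. A proper local diffeomorphism of $\R^d$ is a diffeomorphism.
So it suffices to show that $u=\langle\xi,\Phi\rangle$ has no critical points if $\xi\ne0$.

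For every $x$ the ratio $V(x,2r)/V(x,r)$ tends to $4<q$ as $r\to\infty$.
Lemma \ref{lem4} applies to $u$ if $r\ge1/\delta$, and also if $B(x,2r)$ does not meet $B_1$. Set $R_1=1+2/\delta$.
Descending from large radii, we obtain
\begin{equation}\label{doub}
V(x,2r)\le qV(x,r)\quad\hbox{if } r\ge1/\delta \ \hbox{ or } \ |x|\ge R_1 .
\end{equation}
If $|x|\ge R_1$, this gives $V(x,2^{-j})\ge2^{-5j/2}V(x,1)$ and $V(x,1)>0$.
If $\nabla u(x)$ were zero, the H\"older continuity of $\nabla u$ of order $1/2$ would give $V(x,2^{-j})=O(2^{-3j})$.
Thus, all critical points lie in $B_{R_1}$.

Suppose that for a sequence of numbers $R_0\to\infty$ there are admissible matrices and functions $u$ with critical points in $B_{R_1}$.
Normalize these functions so that they have mean $0$ and variance $1$ on $B_{1/\delta}$. By \eqref{doub}, the mean of $u^2$ over $B_r$ is
at most $Cr^{5/2}$ for $r\ge1/\delta$. The mean value property in $B_{R_0}\setminus B_1$ and the maximum principle yield
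$|u(x)|\le C(1+|x|)^{5/4}$ in $B_{R_0/2}$. By interior estimates and \eqref{exp}, a subsequence converges in $C^1_{loc}(\R^d)$.
The limit $u$ is a non-constant solution to $\dv(\sigma_0\nabla u)=0$ that satisfies the same bound and has a critical point.
Since it is harmonic outside $B_1$, it differs from an affine function by a function vanishing at infinity.
Affine functions solve this equation, so $u$ is affine by the maximum principle. This is a contradiction.
\end{proof}

We can now prove the second main result, which gives the announced counterexample.

\begin{theorem}\label{th2}
Let $d\ge3$. There exist matrices $A_s$, $s\in[0,1]$, satisfying Condition {\rm (A)} with a common $\lambda$ and having the following properties.

{\rm (i)} Let $\Omega\supset\overline B_1$ be a bounded domain with smooth boundary, let $g\in C(\partial\Omega)$,
and let $f\in C^\infty(\overline\Omega)$ be constant near each point of discontinuity of $A_s$. Then the problem
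$$
L_{A_s}u_s=f\ \hbox{ in }\Omega,\qquad u_s=g\ \hbox{ on }\partial\Omega
$$
has a unique strong solution.

{\rm (ii)} If $f$ is constant on $B_1$, then the restriction of $u_s$ to $\Omega\setminus B_1$ does not depend on~$s$.
In particular, $\Lambda_{A_s}$ does not depend on $s$.

{\rm (iii)} If $s\ne t$, then $A_s/\tr A_s\ne A_t/\tr A_t$ on a nonempty open set.
\end{theorem}

\begin{proof}
We make our choices in the following order. Take $\delta$ from Lemma \ref{lem4} and $N$ from Theorem \ref{th1}.
Set $n=(N+1)^2+1$ and fix a matrix $\sigma_0$ with $n$ singular points. Take $R_0$ from Lemma \ref{lem5} and $\sigma$ from Theorem \ref{th1}.
Finally, choose $R>2$ such that outside $B_{R-1}$ we have $\sigma=I$ and $G_c=0$ for all $c\in\cW$.

\emph{Step 1. Point potentials.}
We identify a small vector $\kappa\in\R^n$ with a diagonal matrix and set $T(\kappa)=\kappa(I+\Gamma\kappa)^{-1}$.
If $\dv(\sigma\nabla u)=f\mu$ in a domain containing $B_R$, we set
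$$
u^\kappa=u-G_c,\qquad c=T(\kappa)\,u|_K .
$$
Then $u^\kappa|_K=(I+\Gamma\kappa)^{-1}u|_K$, and so $v=u^\kappa$ satisfies the equation
\begin{equation}\label{point}
\dv(\sigma\nabla v)=f\mu+\sum_{i\le n}\kappa_iv(p_i)\delta_{p_i}.
\end{equation}
Conversely, every solution $v$ to \eqref{point} equals $u^\kappa$ for $u=v+G_c$, $c=\kappa\,v|_K$.

Let $X\subset\R^n$ be the linear span of $\cW^\perp$ and of all vectors $u|_K$ such that $\dv(\sigma\nabla u)$
is a constant multiple of $\mu$ in $B_R$. By \eqref{orth} we have $\dim X\le N+1$.
To each $\kappa$ we assign the bilinear form $\langle T(\kappa)\,\cdot\,,\cdot\,\rangle$ on $X$.
This is a smooth mapping from a small ball about the origin in $\R^n$ to a space of dimension less than $n$.
Near a point where its rank is maximal, the rank is constant. Hence the mapping is constant along some injective curve $\kappa(s)$, $s\in[0,1]$.
The ball can be taken as small as we wish. For $\xi\in X$ the vector $T(\kappa(s))\xi-T(\kappa(t))\xi$ lies in $X^\perp\subset\cW$. Therefore,
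\begin{equation}\label{same}
u^{\kappa(s)}=u^{\kappa(t)}\ \hbox{ outside } B_{R-1}\quad\hbox{whenever $f$ is constant on } B_R .
\end{equation}

\emph{Step 2. The change of variables.}
We apply the operation $u\mapsto u^\kappa$ to the constant $1$ and to the components of $\Phi$, and set
$$
w=1^\kappa,\qquad Y=\Phi^\kappa/w .
$$
As $\kappa\to0$, the functions $w-1$ and $Y-\Phi$ tend to zero uniformly on $\R^d$, and $DY-D\Phi$ tends to zero uniformly outside any neighborhood of $K$.

Let us consider a point $p=p_i$ and set $r=|x-p|$. By \eqref{exp}, near $p$ we have $|D^jw|\le C|\kappa|r^{1/2-j}$ for $j=1,2$.
Let $v$ satisfy \eqref{point}, where $f$ equals a constant $a$ near $p$. Set
$$
h=v-\frac{v(p)}{w(p)}\,w,\qquad\hbox{so that}\qquad \frac vw=\frac{v(p)}{w(p)}+\frac hw .
$$
The Dirac terms cancel. Hence $\dv(\sigma\nabla h)=a\mu$ near $p$, and $h(p)=0$.
By \eqref{near} and \eqref{exp}, the function $h$ is continuously differentiable, $|h|\le Cr$ and $|D^2h|\le Cr^{-3/4}$. Consequently, near $p$ we have
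\begin{equation}\label{quot}
v/w\in C^1,\qquad |D^2(v/w)|\le Cr^{-3/4}.
\end{equation}
For $v=\Phi^\kappa$ the function $h$ tends to $\Phi-\Phi(p)$ uniformly on $B(p,\rho/2)$ as $\kappa\to0$. By \eqref{exp}, it also converges in $C^1$ on $B(p,\rho/4)$.
The formula $DY=w^{-1}Dh-w^{-2}h\otimes\nabla w$ now shows that $DY\to D\Phi$ uniformly on all of $\R^d$.
Thus, for small $\kappa$ we have $w\ge1/2$, and $Y$ is a proper local diffeomorphism. So it is a $C^1$-diffeomorphism of $\R^d$,
and $DY$ and $(DY)^{-1}$ are bounded uniformly in $\kappa$.

\emph{Step 3. The non-divergence form.} Outside $Y(K)$ we set
$$
A^\kappa=\Bigl(\frac w\mu\,DY\,\sigma\,DY^T\Bigr)\circ Y^{-1},\qquad m=\frac{w\mu}{|\det DY|}\circ Y^{-1},
$$
and on $Y(K)$ we set $A^\kappa=I$. Since $\sigma/\mu$ is bounded and uniformly elliptic, so is $A^\kappa$, uniformly in $\kappa$.
Outside $Y(K)$ the matrix $A^\kappa$ and the function $m$ are of class $\cC$. By \eqref{near}, the matrix $A^\kappa/\tr A^\kappa$ has no limit at the points of $Y(K)$.

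Let $\dv(\sigma\nabla v)=f\mu$ in an open set not meeting $K$, where $f$ is of class $\cC$. We claim that
\begin{equation}\label{nondiv}
U=(v/w)\circ Y^{-1}\in C^2,\qquad L_{A^\kappa}U=f\circ Y^{-1}.
\end{equation}
Indeed, the field $w^2\sigma\nabla(v/w)=w\sigma\nabla v-v\sigma\nabla w$ has divergence $w\mu f$. Changing variables, we obtain
$$
\dv(mA^\kappa\nabla U)=m\,(f\circ Y^{-1}).
$$
If $v$ is a component of $\Phi^\kappa$, then $U$ is a coordinate function. Hence the columns of $mA^\kappa$ are divergence-free outside $Y(K)$,
and $\dv(mA^\kappa\nabla\varphi)=mL_{A^\kappa}\varphi$ there for all $\varphi\in C^2$.
In a small ball, by \cite[Theorem 6.13]{GT}, the equation $L_{A^\kappa}\varphi=f\circ Y^{-1}$ has a classical solution equal to $U$ on the boundary.
The maximum principle for the equation in divergence form gives $\varphi=U$, which proves \eqref{nondiv}.

Let now $v$ solve \eqref{point}, where $f$ is of class $\cC$ and is constant near each point of $K$.
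Applying \eqref{quot} to $v/w$ and to $Y$, we see that $U\in C^1$ and $|D^2U(y)|\le C|y-Y(p_i)|^{-3/4}$ near $Y(p_i)$.
Hence $U\in W^{d,2}_{loc}$, and \eqref{nondiv} holds almost everywhere.

Let $\kappa=\kappa(s)$. By \eqref{same}, the restrictions of $w$ and $Y$ to the complement of $B_{R-1}$ do not depend on $s$.
Hence the set $Y(\overline B_R)$ does not depend on $s$, and outside this set $A^{\kappa(s)}$ is smooth and independent of $s$.
Choose $r_0$ with $Y(\overline B_R)\subset B_{r_0}$, and choose $\zeta\in C_0^\infty(B_{4r_0})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{3r_0}$. Set
$$
A_s=\zeta A^{\kappa(s)}+(1-\zeta)I .
$$
We prove the theorem for these matrices with $B_{4r_0}$ in place of $B_1$. A dilation then gives the stated form.

\emph{Step 4. Properties {\rm (i)} and {\rm (ii)}.}
Uniqueness follows from \eqref{abp}. We first solve the Dirichlet problem in $B_{2r_0}$ with a smooth boundary function $\varphi$.
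The domain $Y^{-1}(B_{2r_0})$ contains $\overline B_R$, has a smooth boundary and does not depend on $s$.
For small $\kappa$ the form
$$
\int\langle\sigma\nabla v,\nabla\psi\rangle\,dx+\sum_{i\le n}\kappa_iv(p_i)\psi(p_i)
$$
is bounded and coercive on $\cH$. By the last equality in \eqref{near}, integration against $\mu\,(f\circ Y)$ over our domain is a continuous functional on $\cH$.
Hence equation \eqref{point}, with $f\circ Y$ in place of $f$, has a solution $v$ with boundary values $w\,(\varphi\circ Y)$, and $v$ is smooth near the boundary.
By Step 3, $(v/w)\circ Y^{-1}$ is the required strong solution in $B_{2r_0}$.
If $f$ is constant on $B_{2r_0}$, we write $v=u^{\kappa(s)}$. By \eqref{same}, the function $u^{\kappa(t)}$ gives in the same way the solution for $A_t$,
and the two solutions coincide outside $B_{r_0}$.

For a general domain we use the alternating method. On the closure of $\Omega'=\Omega\setminus\overline B_{r_0}$ the matrix $A_s$ is smooth and independent of $s$.
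Given $\psi\in C(\partial B_{r_0})$, let $u'$ solve the equation in $\Omega'$ with boundary values $\psi$ and $g$.
Let $u''$ solve it in $B_{2r_0}$ with the smooth boundary values $u'|_{\partial B_{2r_0}}$.
By the strong maximum principle in $\Omega'$ and by \eqref{abp} in $B_{2r_0}$, the mapping $\psi\mapsto u''|_{\partial B_{r_0}}$
is a contraction of $C(\partial B_{r_0})$. For its fixed point, $u'$ and $u''$ agree on the boundary of the annulus $B_{2r_0}\setminus\overline B_{r_0}$,
hence in this annulus. Together they give the solution in $\Omega$.
If $f$ is constant on $B_{4r_0}$, the contraction does not depend on $s$, and therefore neither does $u'$.

\emph{Step 5. Property {\rm (iii)}.}
We write $w_s$ and $Y_s$ for the objects corresponding to $\kappa(s)$. Suppose that the assertion fails for some $s$ and $t$.
Then $A^{\kappa(s)}$ and $A^{\kappa(t)}$ are proportional at every point outside a finite set.
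Comparing the discontinuities of the normalized matrices, we obtain $Y_s(K)=Y_t(K)$.
Both mappings are close to $\Phi$, so $Y_s(p_i)=Y_t(p_i)$ for all $i$.

Since $\Gamma$ is invertible, for every $i$ there is a potential $e_i=G_c$ that equals $1$ at $p_i$ and $0$ at the other points of $K$.
By the maximum principle, $e_i>0$ outside $K$. The function
$$
U_s=w_s(p_i)\,(e_i/w_s)\circ Y_s^{-1}
$$
is continuous, tends to zero at infinity, and equals $1$ at $Y_s(p_i)$ and $0$ at the other points of $Y_s(K)$.
By \eqref{nondiv}, it is a classical solution to $L_{A^{\kappa(s)}}U_s=0$ outside $Y_s(K)$. The function $U_t$ solves the same problem, so $U_s=U_t$ by the maximum principle.
Outside $B_R$ we have $w_s=w_t$, $Y_s=Y_t$ and $e_i>0$. Hence $w_s(p_i)=w_t(p_i)$ for all $i$. Finally,
$$
(I+\Gamma\kappa(s))\,w_s|_K=(1,\dots,1)=(I+\Gamma\kappa(t))\,w_t|_K .
$$
Since $\Gamma$ is invertible and $w_s>0$, we conclude that $\kappa(s)=\kappa(t)$, that is, $s=t$.
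\end{proof}

\section{An application to Kolmogorov equations}

Let $A_s$ be the matrices from Theorem \ref{th2}, and let $b$ be a locally bounded Borel vector field.
A probability density $\varrho$ on $\R^d$ is a probability solution to the Kolmogorov equation
\begin{equation}\label{kolm}
\partial_{x_i}\partial_{x_j}(a_s^{ij}\varrho)-\partial_{x_i}(b^i\varrho)=0
\end{equation}
if the function $\varrho\,(L_{A_s}\varphi+\langle b,\nabla\varphi\rangle)$ has zero integral for each $\varphi\in C_0^\infty(\R^d)$.
Every such solution belongs to $L^{d/(d-1)}_{loc}(\R^d)$ (see \cite[Corollary 1.5.3]{BKRS}).
As in \cite{BS}, this integrability allows us to compare two Kolmogorov equations by testing them with solutions to the Poisson equation.
It turns out that no drift applied outside $B_2$ reveals the value of $s$ to an observer of stationary densities outside $B_1$.

\begin{theorem}\label{th3}
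Let $b=0$ in $B_2$. Then the set of restrictions to $\R^d\setminus B_1$ of probability solutions to \eqref{kolm} does not depend on $s$.
\end{theorem}

\begin{proof}
Let $\varrho$ be a probability solution for $A_s$ and let $t\in[0,1]$. The function $\varrho$ is harmonic in $\{1<|x|<2\}$.
Set $B=B_{3/2}$. Let $\mathcal U_t$ be the space of all $u\in W^{d,2}_{loc}(B)\cap C(\overline B)$ such that $u=0$ on $\partial B$ and
$L_{A_t}u$ has compact support in $B$. These functions are harmonic near $\partial B$ and smooth up to $\partial B$. We have
\begin{equation}\label{green}
\int_B\varrho\,L_{A_s}u\,dx=\int_{\partial B}\varrho\,\partial_\nu u\,dS,\qquad u\in\mathcal U_s .
\end{equation}
Indeed, let $\zeta\in C_0^\infty(B)$ equal $1$ near $\overline B_1$. The function $\zeta u$ is a limit in $W^{d,2}(B)$ of test functions,
so it contributes zero to both sides. For $(1-\zeta)u$ the identity is Green's formula for the Laplacian.

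For $u\in\mathcal U_t$ we regard the right-hand side of \eqref{green} as a linear functional of $f=L_{A_t}u$.
By \eqref{abp} and the boundary gradient estimate for harmonic functions, this functional is well defined and is bounded in the norm of $L^d$
on functions with support in any fixed compact subset of $B$. If $f\ge0$, then $u\le0$ and $\partial_\nu u\ge0$, so the functional is nonnegative.
By Theorem \ref{th2}(i), its domain contains all $f\in C_0^\infty(B)$ that vanish near the discontinuities of $A_t$.
Therefore, there is a nonnegative function $\widetilde\varrho\in L^{d/(d-1)}_{loc}(B)$ such that
$$
\int_B\widetilde\varrho\,L_{A_t}u\,dx=\int_{\partial B}\varrho\,\partial_\nu u\,dS,\qquad u\in\mathcal U_t .
$$
Taking $u\in C_0^\infty(B)$, we see that $\widetilde\varrho$ solves the Kolmogorov equation for $A_t$ in $B$.

If $f\in C_0^\infty(B)$ is constant on $B_1$, then by Theorem \ref{th2}(ii) the corresponding solutions in $\mathcal U_s$ and $\mathcal U_t$
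have the same normal derivative on $\partial B$. Hence the functions $f\widetilde\varrho$ and $f\varrho$ have equal integrals.
It follows that $\widetilde\varrho=\varrho$ in $B\setminus B_1$ and that $\widetilde\varrho$ and $\varrho$ have equal integrals over $B_1$.
Extending $\widetilde\varrho$ by $\varrho$ outside $B$, we obtain the desired probability solution for $A_t$.
\end{proof}

We finish with two examples. The first shows that the sets in Theorem \ref{th3} are nonempty for confining drifts.

\begin{example}
\rm
Suppose that $\langle b(x),x\rangle\le\beta_1-\beta_2|x|^2$ and $|b(x)|\le\beta_3(1+|x|)^\beta$, where $\beta_1,\beta_2,\beta_3>0$ and $\beta\ge1$.
For instance, one can take $b(x)=-x$ outside $B_2$ and $b=0$ in $B_2$.
For the mollified matrices $A_s*g_\varepsilon$, where $g_\varepsilon$ is a standard mollifier,
probability solutions $\varrho_\varepsilon$ exist by \cite[Corollary 4.8]{BRS}.
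By \cite[Lemma 3.3]{BS}, the norms of $(1+|x|)^2\varrho_\varepsilon$ in $L^{d/(d-1)}(\R^d)$ are bounded by a number
depending only on $d$, $\lambda$, $\beta$, $\beta_1$, $\beta_2$, $\beta_3$. Take a weakly convergent subsequence.
Since $(1+|x|)^{-2}\in L^d(\R^d)$ and the mollified matrices converge in $L^d_{loc}$, the limit of $\varrho_\varepsilon$ is a probability solution to \eqref{kolm}.
\end{example}

\begin{example}
\rm
Let $\Omega$ be as in Theorem \ref{th2} and let $x\in\Omega\setminus B_1$. Let $\xi_t$ be any weak solution to the stochastic equation
$d\xi_t=\sqrt{2A_s(\xi_t)}\,dW_t$ with $\xi_0=x$, and let $\tau$ be its exit time from $\Omega$.
It\^o's formula holds for this process and for functions of class $W^{d,2}$ (see \cite[Chapter 2, Section 10]{Kr}). For constant $f$ it gives
$$
u_s(x)=\mathbb E\,g(\xi_\tau)-f\,\mathbb E\,\tau .
$$
By Theorem \ref{th2}, neither the distribution of the exit position $\xi_\tau$ nor the mean exit time $\mathbb E\,\tau$ depends on $s$,
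although the diffusion matrices are pairwise non-proportional.
\end{example}

\end{document}
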